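\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\renewcommand{\l}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\def\cB{\mathcal{B}} \def\cL{\mathcal{L}} \def\cN{\mathcal{N}}
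\def\fH{\mathfrak{H}} \def\bC{\mathbb{C}} \def\bR{\mathbb{R}}
\def\be{\mathbf{e}}

\begin{document}
\sloppy

\title[Completeness criteria for first order systems]
{Completeness criteria and peculiarly complete\\
boundary value problems for first order systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47E05; Secondary 34L10, 30D15}
\keywords{First order systems, completeness of root vectors, irregular
boundary conditions, rank one perturbation, entire functions of exponential type}

\begin{abstract}
We study boundary value problems for the $n\times n$ system
$-iB^{-1}y'+Q(x)y=\l y$, $B=\diag(b_1,\dots,b_n)$, with a summable potential
and arbitrary two-point boundary conditions.

For $n=2$ and $b_1/b_2\notin\bR$ we find the closed span of the root vectors
explicitly. This gives a list of all problems that are complete while their
adjoints are not. Each of them is a rank one perturbation of a problem similar
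to a normal operator. Agibalova, Lunyov, Malamud and Oridoroga had obtained the
list under a normality assumption which forces $Q\equiv0$.

For $B=B^*$ and any $n$ we prove that a problem is complete if and only if its
characteristic determinant has maximal exponential type, so that it is complete
only together with its adjoint. We also prove a completeness criterion for
Sturm--Liouville problems with degenerate boundary conditions. These results
answer two questions left open by the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{1.1.} Consider in $\fH=L^2([0,1];\bC^n)$ the boundary value problem
\begin{gather}
 \cL y:=-iB^{-1}y'+Q(x)y=\l y, \label{eq:sys}\\
 Cy(0)+Dy(1)=0,\qquad C,D\in\bC^{n\times n},\quad \rank(C\ D)=n, \label{eq:bc}
\end{gather}
where $B=\diag(b_1,\dots,b_n)$ is nonsingular and
$Q\in L^1([0,1];\bC^{n\times n})$. The associated operator $L=L_{C,D}(B,Q)$
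acts on the absolutely continuous $y$ that satisfy \eqref{eq:bc} and
$\cL y\in\fH$. Let $\Phi(x,\l)$ be the matrix solution of \eqref{eq:sys} with
$\Phi(0,\l)=I$. The eigenvalues of $L$ are the zeros of the characteristic
determinant
\[
 \Delta(\l)=\det\bigl(C+D\Phi(1,\l)\bigr).
\]

\begin{definition}[\cite{ALMO}]
The operator $L$ is \textbf{complete} if $\Delta\not\equiv0$ and its root
vectors span a dense subspace of $\fH$. It is \textbf{peculiarly complete} if,
in addition, the closed span of the root vectors of $L^*$ has infinite
codimension.
\end{definition}

Malamud and Oridoroga \cite{MO} proved that $L$ and $L^*$ are complete under
weakly regular boundary conditions. For other conditions the answer depends on
$Q$. Lunyov and Malamud \cite[Theorem~2.4]{LM15} showed that $L$ is complete if,
on three suitable rays, $\Delta$ falls short of its maximal possible growth by
at most a power of $|\l|$. Explicit sufficient conditions were found in
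\cite{AMO,MO,LM15} and, more recently, by Makin \cite{Mak23,Mak24} and by Lunyov
and Malamud \cite{LM23}. They require $Q$ to have a finite order of vanishing at
the endpoints, in one sense or another, and so exclude potentials that are flat
or strongly oscillating there.

\textbf{1.2.} Let first $n=2$ and
\begin{equation}\label{eq:BQ}
 b_1/b_2\notin\bR,\qquad
 Q=\begin{pmatrix}0&Q_{12}\\Q_{21}&0\end{pmatrix}\in L^1([0,1];\bC^{2\times2}).
\end{equation}
Peculiarly complete operators occur among the rank one perturbations of abstract
normal operators (Baranov and Yakubovich \cite{BY}, Baranov \cite{Bar}).
Motivated by this, Agibalova, Lunyov, Malamud and Oridoroga
\cite[Theorem~1.4]{ALMO} described all pairs $\{T,S\}$ of realizations of $\cL$
in which $T$ is normal and $S$ is peculiarly complete. The existence of a normal
$T$ makes $Q$ constant, and such pairs turn out to exist only for $Q\equiv0$. We
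dispense with $T$ and solve the completeness problem for all potentials
\eqref{eq:BQ} and all boundary conditions.

A function \emph{vanishes near} an endpoint if it is zero a.e.\ on some interval
of positive length adjacent to that endpoint. The conditions $y(0)=0$ and
$y(1)=0$ are called \emph{Cauchy conditions}.

\begin{definition}\label{def:E}
Let $\{j,k\}=\{1,2\}$ and $p\in\{0,1\}$. If \eqref{eq:bc} implies $y_j(p)=0$,
let $I_j^p$ be the largest closed subinterval of $[0,1]$ that contains $p$ and
on which $Q_{jk}=0$ a.e.\ (possibly $I_j^p=\{p\}$). Otherwise let
$I_j^p=\varnothing$. Put $E_j=I_j^0\cup I_j^1$. We call $L$
\textbf{obstructed} if $E_1\cup E_2$ has positive length.
\end{definition}

An obstructed operator is known to be incomplete \cite[Corollary~4.7]{LM15}. Our
first theorem says that nothing else can go wrong, except for an empty spectrum.

\begin{theorem}\label{th:span}
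Assume \eqref{eq:BQ}.
\begin{itemize}
\item[(i)] $L$ is complete if and only if it is not obstructed and
\eqref{eq:bc} are not Cauchy conditions.
\item[(ii)] If the spectrum of $L$ is neither empty nor $\bC$, then the closed
span of the root vectors of $L$ is
\[
 \{f\in\fH:\ f_1=0 \text{ a.e.\ on } E_1,\ \ f_2=0 \text{ a.e.\ on } E_2\}.
\]
\end{itemize}
\end{theorem}

The unitary maps $i_1:(y_1,y_2)\mapsto(y_2,y_1)$ and $i_2:y(x)\mapsto y(1-x)$
preserve the class \eqref{eq:BQ}. They act on $B$, $Q$ and the boundary
conditions simultaneously.

\begin{theorem}\label{th:pec}
Assume \eqref{eq:BQ}. An operator $S=L_{C,D}(B,Q)$ is peculiarly complete if and
only if, after applying $i_1$ and $i_2$ if necessary, the following hold:
\begin{itemize}
\item[(a)] the boundary conditions are $y_1(0)=a_1y_1(1)$, $y_2(0)=a_2y_1(1)$,
where $(a_1,a_2)\ne(0,0)$;
\item[(b)] $Q_{12}$ vanishes near $1$;
\item[(c)] if $a_1=0$, then $Q_{12}$ does not vanish near $0$; if $a_2=0$, then
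$Q_{21}$ does not vanish near $0$.
\end{itemize}
In this case the orthogonal complement of the root vectors of $S^*$ is
$\{0\}\oplus L^2[s,1]$, where $[s,1]$ is the largest interval ending at $1$ on
which $Q_{12}=0$ a.e. Moreover, there is an operator $T=L_{C',D'}(B,Q)$, similar
to a normal one, such that $(S-\l)^{-1}-(T-\l)^{-1}$ has rank one.
\end{theorem}

If $\cL$ has a normal realization, then either $Q\equiv0$ or $Q$ is constant
with $Q_{12}Q_{21}\ne0$ \cite[Proposition~4.5]{ALMO}. Condition (b) excludes the
second possibility, and for $Q\equiv0$ condition (c) reads $a_1a_2\ne0$. This is
the list in \cite[Theorem~1.4]{ALMO}.

Problems~2 and~3 of \cite{ALMO} ask for such pairs with $T$ merely similar to a
normal or almost normal operator, or having a Riesz basis with parentheses.
Sufficient conditions are given there for entire and for bounded potentials,
respectively. By Theorem~\ref{th:pec}, \emph{each of these problems is solvable
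exactly when one of $Q_{12},Q_{21}$ vanishes near one of the endpoints.}

\textbf{1.3.} For real $B$ we obtain a criterion in every dimension.

\begin{theorem}\label{th:dirac}
Let $n\ge1$, $B=B^*$, $Q\in L^1([0,1];\bC^{n\times n})$ and $\Delta\not\equiv0$.
The following are equivalent:
\begin{itemize}
\item[(a)] $L$ is complete;
\item[(b)] $L^*$ is complete;
\item[(c)] $\displaystyle\limsup_{r\to+\infty}r^{-1}\log|\Delta(\mp ir)|
=\sum_{j=1}^n\max(\pm b_j,0)$ for both choices of sign;
\item[(d)] $\Delta$ has $\pi^{-1}r\sum_j|b_j|+o(r)$ zeros in the disc
$|\l|\le r$, counting multiplicity.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:dich}
For a given matrix $B$ of any size, a peculiarly complete operator
$L_{C,D}(B,Q)$ exists if and only if $b_j/b_k\notin\bR$ for some $j,k$.
\end{corollary}

This settles the question in \cite[Example~4.14]{ALMO} about Dirac type
operators with flat potentials. Corollary~\ref{cor:dirac2} gives an explicit
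criterion for the boundary conditions considered there.

The same method applies to the operator $L_\alpha(q)$ generated in $L^2[0,1]$ by
$-y''+qy$ and the degenerate conditions
\begin{equation}\label{eq:deg}
 y(0)=\alpha y(1),\qquad y'(0)=-\alpha y'(1),\qquad \alpha\in\bC\setminus\{0\}.
\end{equation}

\begin{theorem}\label{th:SL}
Let $q\in L^1[0,1]$ be complex valued. Then $L_\alpha(q)$ is complete if and
only if $q(x)-q(1-x)$ does not vanish near $0$. Consequently, no two-point
problem for $-d^2/dx^2+q$ is peculiarly complete.
\end{theorem}

The last assertion proves the conjecture in \cite[Example~4.15]{ALMO}. The
necessity is elementary and known, see \cite{Mal08}. Sufficiency was proved by
Malamud \cite{Mal08} and Makin \cite{Mak14} when $q(x)-q(1-x)$ has a finite order
of vanishing at $0$. The survey \cite[\S5.2]{Mak15} also reports a criterion for
continuous $q$ and $\alpha^2\ne1$. We have not seen the work quoted there and
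claim no novelty in that subcase.

\textbf{1.4.} If $f$ is orthogonal to the root vectors of $L^*$, then
$u=(L-\l)^{-1}f$ is entire in $\l$. The proof in \cite{LM15} shows that certain
boundary quantities are polynomials, which is why a power estimate of $\Delta$
is needed there. We need only that the boundary values of $u$ have zero
exponential type, since their influence at an \emph{interior} point is
exponentially small.

Several ideas are borrowed. Phragm\'en--Lindel\"of arguments for irregular
problems go back to Keldysh and to Shkalikov \cite{Shk76}.
Theorem~\ref{th:dirac} parallels a result of Verduyn Lunel \cite{VL} on delay
equations, and we prove necessity by constructing a ``small solution'' in the
sense of that theory. Lemmas~\ref{lem:weyl} and~\ref{lem:BM} are versions of the
local Borg--Marchenko theorem \cite{Sim}, and their proofs follow Bennewitz
\cite{Ben}.

We do not obtain a criterion when $n\ge3$ and some ratio $b_j/b_k$ is non-real.
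In that case we have only the sufficient condition of
Proposition~\ref{prop:rays}; see also Remark~\ref{rem:n4}.

The paper is organized as follows. Section~\ref{sec:entire} contains the general
estimates. Theorem~\ref{th:span} is proved in Section~\ref{sec:2x2},
Theorem~\ref{th:pec} in Section~\ref{sec:rank}, and Theorems~\ref{th:dirac}
and~\ref{th:SL} in Sections~\ref{sec:dirac} and~\ref{sec:SL}. The classical
facts (A1)--(A5) on entire functions are stated in the Appendix.

\textbf{Notation.} We write $K$ for positive constants independent of $\l$,
$\be_j$ for the standard basis of $\bC^n$, and $\adj$ for the adjugate matrix.
We put
\[
 \beta_j(\l)=\Re(ib_j\l),\qquad H(\l)=\sum_{j}\max(\beta_j(\l),0),\qquad
 h_w(z)=\limsup_{r\to+\infty}\frac{\log|w(rz)|}{r}.
\]
A point $z$ is \emph{admissible} if all $\beta_j(z)\ne0$. A subset of $\bC$ is
\emph{spanning} if $0$ is an interior point of its convex hull. ``Zero type''
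means zero exponential type and includes the zero function. The class $\cB$
consists of the entire functions $F\not\equiv0$ of exponential type such that,
for some $\gamma\in\bC$, the function $e^{\gamma\l}F(\l)$ is bounded on a line
through $0$.

\section{Entire solutions and the characteristic determinant}\label{sec:entire}

\subsection{Reformulation of the completeness problem}
The equation $(\cL-\l)y=f$ can be written as
\begin{equation}\label{eq:inh}
 y'=(i\l B+P(x))y+g,\qquad P=-iBQ,\quad g=iBf.
\end{equation}
Put $\Phi(x,t,\l)=\Phi(x,\l)\Phi(t,\l)^{-1}$. Gronwall's inequality gives
\begin{equation}\label{eq:gron}
 |\Phi(x,t,\l)|\le K\exp\max_j\{(x-t)\beta_j(\l)\},
 \qquad x,t\in[0,1],\ \l\in\bC.
\end{equation}

\begin{definition}
Let $f\in L^2([s,s'];\bC^n)$ be independent of $\l$. An \textbf{entire solution}
on $[s,s']$ with right-hand side $f$ is a function $u(x,\l)$ that solves
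\eqref{eq:inh} for each $\l\in\bC$ and is entire of exponential type in $\l$ for
one, and hence for every, $x\in[s,s']$. We abbreviate $u(x,\cdot)$ to $u(x)$.
\end{definition}

Let $\cN(L)$ be the orthogonal complement of the root vectors of $L^*$.

\begin{lemma}\label{lem:N}
Let $\Delta\not\equiv0$. Then $f\in\cN(L)$ if and only if $f$ is the right-hand
side of an entire solution on $[0,1]$ satisfying \eqref{eq:bc}. The space
$\cN(L)$ is either trivial or infinite-dimensional.
\end{lemma}

\begin{proof}
The root subspaces of $L^*$ are the ranges of the adjoints of the Riesz
projections of $L$. Hence $f\in\cN(L)$ if and only if $u=(L-\l)^{-1}f$ extends
to an entire $\fH$-valued function. This gives the ``if'' part.

Conversely, let $u$ be entire. Solve the identity
\[
 u(x,\l)=\Phi(x,\l)u(0,\l)+\int_0^x\Phi(x,t,\l)g(t)\,dt
\]
for $u(0,\l)$ and integrate in $x$. This shows that $u(0)$ is entire. By
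\eqref{eq:bc},
\[
 \Delta(\l)u(0,\l)=-\adj(C+D\Phi(1,\l))\,D\int_0^1\Phi(1,t,\l)g(t)\,dt,
\]
so $u(0)$ has exponential type by (A2).

Finally, $\cN(L)$ is invariant under the injective operator $(L-\l_0)^{-1}$,
$\l_0\in\rho(L)$, and contains no eigenvector of $L$. So it cannot have finite
positive dimension.
\end{proof}

\begin{lemma}\label{lem:adj}
The operator $L^*$ is generated by \eqref{eq:sys} with $B^*,Q^*$ in place of
$B,Q$ and by the conditions
\begin{equation}\label{eq:adjbc}
 y(0)=-B^*C^*\xi,\quad y(1)=B^*D^*\xi\quad\text{for some }\xi\in\bC^n.
\end{equation}
If $\Delta_*,H_*$ denote the functions $\Delta,H$ for $L^*$, then, with nonzero
constants,
\[
 \Delta_*(\ol\l)=\const\cdot\ol{\Delta(\l)/\det\Phi(1,\l)},\qquad
 |\Delta_*(\ol\l)|e^{-H_*(\ol\l)}=\const\cdot|\Delta(\l)|e^{-H(\l)}.
\]
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma~2.1]{LM15}. The form \eqref{eq:adjbc} comes
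from the boundary term $-i\langle B^{-1}y,\wt y\rangle|_0^1$ in the Lagrange
identity. The same identity shows that the fundamental matrix of the adjoint
system at $(1,\ol\l)$ is $\Phi_*=B^*(\Phi^*)^{-1}(B^*)^{-1}$, where
$\Phi=\Phi(1,\l)$.

For conditions in the parametric form $y(0)=X_0\xi$, $y(1)=X_1\xi$, the
determinant $\Delta_*$ is a nonzero constant multiple of $\det(X_1-\Phi_*X_0)$.
Here $X_1-\Phi_*X_0=B^*(\Phi^*)^{-1}(C+D\Phi)^*$, which gives the first formula.
The second follows from
$\log|\det\Phi|=\sum_j\beta_j(\l)+\const$ and
$H_*(\ol\l)=H(\l)-\sum_j\beta_j(\l)$.
\end{proof}

\subsection{Estimates along admissible rays}
Fix an admissible $z$. Let $\rho=\min_j|\beta_j(z)|$, and let $\Pi_\pm$ be the
projection onto the coordinates $j$ with $\pm\beta_j(z)>0$. Since $P\in L^1$,
\begin{equation}\label{eq:small}
 \sup_{x\in[0,1]}\int_0^1e^{-\tau|x-t|}|P(t)|\,dt\to0
 \quad\text{as }\tau\to+\infty.
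\end{equation}

\begin{lemma}\label{lem:dich}
There are $K,r_0$ such that for $\l=rz$, $r\ge r_0$, every solution of
\eqref{eq:inh} on any interval $[s,s']\subset[0,1]$ satisfies
\[
 |y(x)|\le K\Bigl(e^{-\rho r\,d(x)/2}\,|\Pi_-y(s)+\Pi_+y(s')|
 +r^{-1/2}\|f\|\Bigr),
\]
where $d(x)=\min(x-s,s'-x)$.
\end{lemma}

\begin{proof}
Let $\omega(x)$ be the expression in large parentheses plus an arbitrary
$\eps>0$. Integrate the $j$th equation of \eqref{eq:inh} from $s$ if
$\beta_j(z)<0$, and from $s'$ if $\beta_j(z)>0$. With the Cauchy inequality this
gives
\[
 |y(x)|\le K_1\omega(x)+\int_s^{s'}e^{-\rho r|x-t|}|P(t)|\,|y(t)|\,dt.
\]
Let $\mu=\max|y|/\omega$. Since $\omega(t)\le e^{\rho r|x-t|/2}\omega(x)$, it
follows from \eqref{eq:small} that $\mu\le K_1+\mu/2$ for large $r$. Let
$\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $u$ be an entire solution on $[s,s']$, $s<s'$, such that $u(s)$ and $u(s')$
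have zero type. Then $u\equiv0$ and $f=0$ on $[s,s']$.
\end{lemma}

\begin{proof}
Let $s<x<s'$. By Lemma~\ref{lem:dich}, $u(x,rz)\to0$ as $r\to+\infty$ for every
admissible $z$. Hence $u(x)$ has zero type by (A1), and it vanishes by (A3).
\end{proof}

\begin{lemma}\label{lem:det}
Put $\delta(\l)=\det(\Pi_-+\Pi_+\Phi(1,\l))$. For $\l=rz$, $r\ge r_0$, we have
\[
 K^{-1}e^{H(\l)}\le|\delta(\l)|\le Ke^{H(\l)},\qquad |\Delta(\l)|\le Ke^{H(\l)},
\]
and every solution of \eqref{eq:inh} on $[0,1]$ satisfies
\begin{equation}\label{eq:apriori}
 |\Delta(\l)|\,|y(x)|\le Ke^{H(\l)}\bigl(|Cy(0)+Dy(1)|+\|f\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write matrices in block form with respect to $\Pi_\pm$, so that
$\delta=\det\Phi_{++}(1)$. Lemma~\ref{lem:dich} on $[0,x]$ with $f=0$ shows that
$\Phi_{++}(x)$ is invertible and that $\Phi_{-+}(x)\Phi_{++}(x)^{-1}$ is bounded
uniformly in $x$ and $r$. The estimates for $\delta$ now follow from Liouville's
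formula
\[
 (\log\det\Phi_{++})'
 =\tr\bigl(i\l B_{++}+P_{++}+P_{+-}\Phi_{-+}\Phi_{++}^{-1}\bigr).
\]

By Lemma~\ref{lem:dich}, the matrix solution
$Y(x)=\Phi(x)(\Pi_-+\Pi_+\Phi(1))^{-1}$ is uniformly bounded. So is
$\Gamma=CY(0)+DY(1)$, and $\Delta=\delta\det\Gamma$. This bounds $\Delta$.

Write $y=Y\gamma+v$ with $\gamma=\Pi_-y(0)+\Pi_+y(1)$. Then
$\Pi_-v(0)+\Pi_+v(1)=0$, so $|v|\le K\|f\|$. Also
\[
 \Gamma\gamma=Cy(0)+Dy(1)-Cv(0)-Dv(1).
\]
Multiplying by $\delta\adj\Gamma$ bounds $\Delta\gamma$, and \eqref{eq:apriori}
follows.
\end{proof}

Call an admissible point $z$ \emph{maximal} for $L$ if either
\[
 \lim_{r\to+\infty}r^{-1}\log|\Delta(rz)|=H(z),\qquad\text{or}\qquad
 \Delta\in\cB\ \text{ and }\ h_\Delta(z)=H(z).
\]

\begin{proposition}\label{prop:rays}
Let $n$ and $B$ be arbitrary, and suppose that the maximal points form a
spanning set.
\begin{itemize}
\item[(i)] If $u$ is an entire solution on $[0,1]$ and $Cu(0)+Du(1)$ has zero
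type, then $u\equiv0$ and $f=0$.
\item[(ii)] Both $L$ and $L^*$ are complete.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $z$ be maximal. Then $h_{\Delta u(x)}(z)=H(z)+h_{u(x)}(z)$: this is
obvious in the first case of the definition and is (A4) in the second. By
\eqref{eq:apriori}, $h_{u(x)}(z)\le0$. Thus $u(x)$ has zero type for all $x$,
and Lemma~\ref{lem:zero} applies.

(ii) By (i) and Lemma~\ref{lem:N}, $L^*$ is complete. By Lemma~\ref{lem:adj},
$\ol z$ is maximal for $L^*$ whenever $z$ is maximal for $L$. So $L$ is complete
too.
\end{proof}

A linear change of $x$ transfers all these statements to any subinterval.

\section{Completeness property for $2\times2$ systems}\label{sec:2x2}

\subsection{Separated boundary conditions}
In this subsection $n=2$, $Q$ is off-diagonal, and we assume only that
$b_1\ne b_2$. Write $\Phi=(\varphi_{jk})$, $\kappa=\beta_1-\beta_2$ and
$\beta=\max(\beta_1,\beta_2)$. Note that
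$\det\Phi(x,\l)=e^{i(b_1+b_2)\l x}$. We have, uniformly in $x$,
\begin{equation}\label{eq:asym}
 \Phi(x,\l)=e^{i\l Bx}+o\bigl(e^{x\beta(\l)}\bigr)
 \quad\text{as }|\kappa(\l)|\to\infty.
\end{equation}
Indeed, let $\kappa\to+\infty$. The functions
$\psi_{jk}=e^{-ib_1\l x}\varphi_{jk}$ are bounded by \eqref{eq:gron} and satisfy
\begin{align*}
 \psi_{2k}(x)&=\delta_{2k}e^{i(b_2-b_1)\l x}
   +\int_0^xe^{i(b_2-b_1)\l(x-t)}P_{21}\psi_{1k}\,dt,\\
 \psi_{1k}(x)&=\delta_{1k}+\int_0^xP_{12}\psi_{2k}\,dt.
\end{align*}
By \eqref{eq:small} the first integral is $o(1)$, and hence so is the second.
The case $\kappa\to-\infty$ is symmetric.

\begin{lemma}\label{lem:weyl}
Let $\kappa(z)>0$.
\begin{itemize}
\item[(i)] $h_{\varphi_{12}(1)}(z)<\beta_1(z)$ if and only if $Q_{12}$ vanishes
near $0$.
\item[(ii)] $h_{\varphi_{21}(1)}(z)<\beta_1(z)$ if and only if $Q_{21}$ vanishes
near $1$.
\item[(iii)] If $j\ne k$ and $\varphi_{jk}(1,\cdot)\equiv0$, then $Q_{jk}=0$ a.e.
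\end{itemize}
\end{lemma}

\begin{proof}
If $Q_{12}=0$ on $[0,s]$, $s>0$, then $\Phi(s,\l)\be_2=e^{ib_2\l s}\be_2$. By
\eqref{eq:gron}, $h_{\varphi_{12}(1)}(z)\le\beta_1(z)-s\kappa(z)$.

Conversely, let $\l=rz$ with $r$ large, and put $m=\varphi_{12}/\varphi_{11}$.
Then $m'=P_{12}\varphi_{11}^{-2}\det\Phi$, so
$|m'(x)|\le K|P(x)|e^{-x\kappa(\l)}$ by \eqref{eq:asym}. If
$h_{\varphi_{12}(1)}(z)<\beta_1(z)$, then $|m(1)|\le Ke^{-s\kappa(\l)}$ for some
$s\in(0,1]$. If $\varphi_{12}(1,\cdot)\equiv0$, we may take $s=1$.

Fix $x\in(0,s]$. Integrating $m'$ over $[x,1]$ gives
$|m(x)|\le Ke^{-x\kappa(\l)}$. Hence the function
$W(\l)=e^{-ib_2\l x}\varphi_{12}(x,\l)$ is bounded on the ray $\l=rz$. By
\eqref{eq:gron} it is also bounded on the half-plane $\kappa\le0$. So $W$ is
constant by (A1) and (A3). Letting $\kappa\to-\infty$ in \eqref{eq:asym} gives
$W=0$. Thus $m=0$ on $[0,s]$, and the formula for $m'$ gives $Q_{12}=0$ a.e.\
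there.

The matrix $\Phi(1,1-x,\l)^{\top}$ is the fundamental matrix of \eqref{eq:inh}
with $P(1-x)^{\top}$ in place of $P(x)$. This reduces the statements on
$\varphi_{21}$ to those on $\varphi_{12}$.
\end{proof}

For a column $a\ne0$ and a row $\ell\ne0$ consider the separated conditions
\begin{equation}\label{eq:sep}
 y(0)\in\bC a,\qquad \ell y(1)=0.
\end{equation}
Their characteristic determinant is a nonzero constant multiple of
\begin{equation}\label{eq:F}
 F(\l)=\ell\,\Phi(1,\l)\,a.
\end{equation}
By \eqref{eq:gron}, $e^{-ib_1\l}F$ is bounded on the line $\kappa=0$. So either
$F\equiv0$, or $F\in\cB$. In the latter case $h_F$ is linear on each half-plane
$\pm\kappa\ge0$ and equals $\beta_1=\beta_2$ on that line.

\begin{proposition}\label{prop:sep}
\begin{itemize}
\item[(i)] If $F\equiv0$, then $a_j=0$ and $Q_{jk}=0$ a.e.\ for some $j\ne k$.
\item[(ii)] $h_F\equiv\beta$ if and only if the problem \eqref{eq:sep} is not
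obstructed.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:asym}, $\ell_1a_1=\ell_2a_2=0$. So for some $j\ne k$ we have
$a_j=0$ and $F=\const\cdot\varphi_{jk}(1,\cdot)$ with a nonzero constant. Apply
Lemma~\ref{lem:weyl}(iii).

(ii) Let $\kappa(z)>0$. At $x=1$ we have the identity
\[
 \varphi_{11}F=(a_1\varphi_{11}+a_2\varphi_{12})
 (\ell_1\varphi_{11}+\ell_2\varphi_{21})+\ell_2a_2\det\Phi.
\]
Here $\varphi_{11}(1,rz)\sim e^{ib_1rz}$, and the last term has indicator less
than $2\beta_1(z)$ at $z$. Each of the two factors on the right is zero or
belongs to $\cB$, so their indicators add. Hence $h_F(z)=\beta_1(z)$ if and only
if both factors have indicator $\beta_1(z)$ at $z$.

By \eqref{eq:asym} and Lemma~\ref{lem:weyl}, the first factor fails to do so
exactly when $a_1=0$ and $Q_{12}$ vanishes near $0$. The second fails exactly
when $\ell_1=0$ and $Q_{21}$ vanishes near $1$. These are two of the four
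possible obstructions. The half-plane $\kappa<0$ gives the other two.
\end{proof}

\subsection{The span of the root vectors}
From now on we assume \eqref{eq:BQ}. Then $(\beta_1,\beta_2):\bC\to\bR^2$ is a
real linear isomorphism. Fix $z_0$ with $\beta_1(z_0)=\beta_2(z_0)=1$.

\begin{corollary}\label{cor:sep}
Suppose that a separated problem on $[s,s']$, $s<s'$, is not obstructed. If its
two boundary forms, evaluated at an entire solution $u$, have zero type, then
$f=0$ on $[s,s']$.
\end{corollary}

\begin{proof}
Rescale to $[0,1]$. We have $H=\beta$ on the spanning set
$\{\beta_1\beta_2<0\}$. So Proposition~\ref{prop:sep}(ii) shows that
Proposition~\ref{prop:rays} applies.
\end{proof}

Let $E_j^*$ be the sets of Definition~\ref{def:E} for $L^*$. By
\eqref{eq:adjbc}, the conditions of $L^*$ imply $y_j(p)=0$ if and only if
$y_j(p)$ \emph{does not occur} in \eqref{eq:bc}. Thus $E_j^*$ is the union, over
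such endpoints $p$, of the largest intervals containing $p$ on which $Q_{kj}=0$
a.e., $k\ne j$.

Up to $i_2$, the boundary conditions other than Cauchy conditions fall into
three classes. Here $F$ is given by \eqref{eq:F}.
\begin{itemize}
\item[(I)] $C$ and $D$ are invertible.
\item[(II)] $C$ is invertible and $\rank D=1$. The conditions read
$y(0)=a\,\ell y(1)$ with $a,\ell\ne0$, and $\Delta=(1-F)\det C$.
\item[(III)] $\rank C=\rank D=1$. The conditions have the form \eqref{eq:sep},
and $\Delta=\const\cdot F$.
\end{itemize}
In class (I),
$\Delta=\det C+e^{i(b_1+b_2)\l}\det D+O(e^{\beta(\l)})$. So all points with
$\beta_1\beta_2>0$ are maximal, and $L$ and $L^*$ are complete, as is known from
\cite{MO}.

\begin{proposition}\label{prop:main}
Suppose that $\Delta\not\equiv0$ and that $\Delta$ has a zero. If $f\in\cN(L)$,
then $f_j=0$ a.e.\ outside $E_j^*$, $j\in\{1,2\}$.
\end{proposition}

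\begin{proof}
Cauchy conditions are excluded by the hypothesis, and in class (I) we have
$f=0$. In the remaining classes $F\not\equiv0$. Let $u$ be the entire solution
given by Lemma~\ref{lem:N}.

\textbf{Class (II).} Put $w=\ell u(1)$. Then $u(0)=aw$ and
\[
 (1-F)w=G,\qquad G(\l)=\ell\int_0^1\Phi(1,t,\l)g(t)\,dt,\qquad
 h_G\le\max(0,\beta).
\]
We claim that $w$ has zero type, and may assume $w\not\equiv0$. If $\beta(z)<0$,
then $F(rz)\to0$, so $h_w(z)\le0$. At $z_0$, (A4) gives
$h_{Fw}(z_0)=1+h_w(z_0)>h_w(z_0)$. Hence $1+h_w(z_0)=h_G(z_0)\le1$. The set
$\{\beta<0\}\cup\{z_0\}$ is spanning, which proves the claim.

If $\ell_1\ell_2\ne0$, put $s'=1$. Otherwise we may assume $\ell=\be_k^{\top}$.
Then $y_j(1)$, $j\ne k$, does not occur in the boundary conditions. Let
$[s',1]\subset E_j^*$ be the largest interval ending at $1$ on which $Q_{kj}=0$
a.e.

We show that $\ell u(s')$ has zero type. This is clear if $s'=1$. If $s'<1$,
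then $u_k'=ib_k\l u_k+g_k$ on $[s',1]$ and $u_k(1)=w$. Hence
$h_{u_k(s')}\le0$ on $\{\beta_k\ge0\}$. Since $u(0)$ has zero type,
\eqref{eq:gron} gives the same inequality on $\{\beta\le0\}$. The union of these
two sets is spanning, so $u_k(s')$ has zero type. Lemma~\ref{lem:zero} with
$n=1$ also shows that $f_k=0$ on $[s',1]$.

If $s'>0$, consider on $[0,s']$ the problem $y_1(0)=y_2(0)$, $\ell y(s')=0$. By
the choice of $s'$ it is not obstructed. Both its boundary forms have zero type
at $u$. So $f=0$ on $[0,s']$ by Corollary~\ref{cor:sep}, and the assertion
follows.

\textbf{Class (III).} If the problem is obstructed at $0$, let $[0,s]$ be the
corresponding interval of Definition~\ref{def:E}; otherwise put $s=0$. Define
$[s',1]$ at the endpoint $1$ in the same way.

On $[0,s]$ the column $\Phi(x,\l)a$ is an exponential multiple of $a$. On
$[s',1]$ the row $\ell\Phi(1,x,\l)$ is an exponential multiple of $\ell$. If
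$s\ge s'$, then $F$ would be an exponential multiple of the number $\ell a$,
contrary to the hypothesis. So $s<s'$.

Suppose $s>0$. Up to $i_1$ we have $a=\be_2$ and $Q_{12}=0$ on
$[0,s]\subset E_2^*$. We claim that $f_1=0$ on $[0,s]$. Put
$\phi=\Phi(\cdot,\l)\be_2$. Then
\[
 \bigl(e^{-i(b_1+b_2)\l x}\det(u,\phi)\bigr)'
 =e^{-i(b_1+b_2)\l x}\det(g,\phi).
\]
The boundary conditions give $\det(u,\phi)=0$ at $x=0$, and
$u(1)=w\col(\ell_2,-\ell_1)$ with a scalar entire function $w$ of exponential
type. Integrating over $[0,1]$, we get
\begin{gather*}
 e^{-i(b_1+b_2)\l}\,wF=G_0+G_1,\\
 G_0=\int_0^se^{-ib_1\l t}g_1(t)\,dt,\qquad
 G_1=\int_s^1e^{-i(b_1+b_2)\l t}\det(g,\phi)\,dt.
\end{gather*}
By \eqref{eq:gron}, $h_{G_1}(z_0)\le-s$. Assume that $g_1$ is not a.e.\ zero on
$[0,s]$, and let $t_0=\min\supp g_1<s$. By (A4) and (A5),
$h_{G_0}=-t_0\beta_1$ on the half-plane $\beta_1>0$. Indicators are continuous,
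so $h_{G_0+G_1}=-t_0\beta_1$ in a neighbourhood of $z_0$. Consequently
$w\not\equiv0$, and $h_w+h_F$ is linear near $z_0$. Both summands are convex, so
$h_F$ is linear near $z_0$. The point $z_0$ lies on the line $\kappa=0$, so
$h_F$ is linear on all of $\bC$. By (A4), $F$ has no zeros. This contradiction
proves the claim.

It follows that $u_1=0$ on $[0,s]$. Thus $u(s)\in\bC a$, which is also true if
$s=0$. By symmetry, $\ell u(s')=0$, and $f$ has the required form on $[s',1]$.
The separated problem $y(s)\in\bC a$, $\ell y(s')=0$ on $[s,s']$ is not
obstructed, by the choice of $s$ and $s'$. So $f=0$ on $[s,s']$ by
Corollary~\ref{cor:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:span}]
Every root vector $y$ of $L$ satisfies $y_j=0$ on $I_j^p$. Indeed, by induction
along a Jordan chain, $y_j'=ib_j\l y_j$ on $I_j^p$, and $y_j(p)=0$. This gives
one inclusion in (ii). The other is Proposition~\ref{prop:main} applied to
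$L^*$.

Cauchy problems have no eigenvalues, so the necessity in (i) is now clear. For
sufficiency, class (I) has been treated above. In the other classes it suffices,
by (ii), to show that $\Delta\not\equiv0$ and that $\Delta$ has a zero.

In class (II), $F\not\equiv0$ by Proposition~\ref{prop:sep}(i), since $L$ is not
obstructed. So $1-F$ is nonconstant and tends to $1$ along the ray $-rz_0$. It
is therefore not an exponential, and it has a zero by (A2). In class (III),
$h_\Delta=\beta$ by Proposition~\ref{prop:sep}(ii). This function is not linear,
so $\Delta$ has a zero, again by (A2).
\end{proof}

\begin{remark}\label{rem:n4}
Theorem~\ref{th:span}(i) does not extend literally to larger systems. Take
$n=4$, $Q=0$, pairwise non-parallel $b_j$ with $b_4=b_2+b_3$, and
\[
 y_2(0)=y_4(0)=y_1(1),\qquad y_3(0)=y_2(1),\qquad y_1(0)=y_4(1)-y_3(1).
\]
These conditions force no boundary value to vanish. Yet a solution of
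\eqref{eq:sys} that satisfies them has
$y_1(0)=(e^{ib_4\l}-e^{i(b_2+b_3)\l})y_1(1)=0$, and so it vanishes identically.
The spectrum is empty.
\end{remark}

\section{Riesz basis property and rank one perturbations}\label{sec:rank}

For quasi-periodic conditions and analytic $Q$, the next statement is contained
in \cite[Theorem~3.13]{ALMO}. Basis properties of regular problems for first
order systems are also treated in \cite{LM15,Shk21}. We include a short proof of
the version that we need.

\begin{proposition}\label{prop:riesz}
Assume \eqref{eq:BQ}. Let $T$ be generated by the conditions $y(0)=My(1)$, where
$M=(m_{jk})$ and $m_{11}m_{22}\det M\ne0$. If all zeros of
$\Delta=\det(I-M\Phi(1,\cdot))$ are simple, then $T$ is similar to a normal
operator.
\end{proposition}

\begin{proof}
\textbf{(i) Eigenvalues.} If $\l\to\infty$ with $\kappa(\l)$ bounded, then
$H-\beta\to+\infty$. Also $\beta\le H$ everywhere. So \eqref{eq:gron} and
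\eqref{eq:asym} give
\[
 \Delta=1-m_{11}e^{ib_1\l}-m_{22}e^{ib_2\l}+e^{i(b_1+b_2)\l}\det M+o(e^{H}),
 \qquad\l\to\infty.
\]
Up to $o(e^H)$, this equals $1-m_{11}e^{ib_1\l}$ in the sector
$\beta_2\le-|\beta_1|$, and $e^{ib_2\l}(e^{ib_1\l}\det M-m_{22})$ in the sector
$\beta_2\ge|\beta_1|$. The other two sectors are symmetric. Fix a small
$\eps>0$. By Rouch\'e's theorem, the large zeros $\l_\nu$ of $\Delta$ lie one in
each of the disjoint discs of radius $\eps$ centred at the far points of four
one-sided arithmetic progressions. On the boundaries of these discs
$|\Delta|\ge K^{-1}e^H$. In particular, the number of zeros in an annulus
$N\le|\l|<N+1$ is bounded uniformly in $N$.

\textbf{(ii) Eigenfunctions.} The resolvent of $T$ has the kernel $G(x,t)\,iB$.
Since $\adj$ is linear on $2\times2$ matrices, we find, omitting $\l$ and
writing $d=e^{i(b_1+b_2)\l}$,
\[
 \Delta\,G(x,t)=
 \begin{cases}
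  \Phi(x,0)M\Phi(1,t)-d\,(\det M)\,\Phi(x,t),& x<t,\\
  \Phi(x,t)-d\,\Phi(x,1)(\adj M)\Phi(0,t),& x>t.
 \end{cases}
\]
By \eqref{eq:gron}, each term is at most $Ke^{\theta}$, where $\theta$ is a
convex combination of $0$, $\beta$ and $\beta_1+\beta_2$. So
$|\Delta G|\le Ke^H$, and $G$ is uniformly bounded on the circles from (i).

The zeros of $\Delta$ are simple, so the Riesz projections of $T$ have rank one.
Their kernels $y_\nu(x)\wt y_\nu(t)^*$ are therefore uniformly bounded. Here
$\{y_\nu\}$ and $\{\wt y_\nu\}$ are biorthogonal systems of eigenfunctions of
$T$ and $T^*$. Normalizing $\|y_\nu\|_\infty=1$, we get
$\|\wt y_\nu\|_\infty\le K$.

\textbf{(iii) Bessel property.} Fix $j$ and $\phi\in L^2[0,1]$. Put
$\mu_\nu=ib_j\l_\nu$ and $\mathcal F_t(\mu)=\int_t^1e^{\mu(x-t)}\phi(x)\,dx$.
Consider the indices $\nu$ with $\Re\mu_\nu\le0$. By (i), the unit masses at
these $\mu_\nu$ form a Carleson measure for the half-plane $\Re\mu<1$. The
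Carleson embedding theorem \cite[Chapter~II]{Gar} gives
$\sum_\nu|\mathcal F_t(\mu_\nu)|^2\le K\|\phi\|^2$, uniformly in $t$.
Integrating the $j$th equation for $y_\nu$ from $0$, we obtain
\[
 \Bigl|\int_0^1(y_\nu)_j\,\phi\,dx\Bigr|
 \le|\mathcal F_0(\mu_\nu)|+\int_0^1|P(t)|\,|\mathcal F_t(\mu_\nu)|\,dt.
\]
By Minkowski's inequality, the $\ell^2$-norm of this sequence is at most
$K\|\phi\|$. For the indices with $\Re\mu_\nu>0$, integrate from $1$ instead.
Thus $\{y_\nu\}$ is a Bessel sequence. The same argument applies to
$\{\wt y_\nu\}$.

The two Bessel inequalities give
$\|\sum c_\nu y_\nu\|^2\asymp\sum|c_\nu|^2$ for finite sums. The conditions of
$T$ are of class (I), so $\{y_\nu\}$ is complete. Hence it is a Riesz basis of
eigenvectors, and $T$ is similar to a diagonal operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pec}]
By Lemma~\ref{lem:N}, $S$ is peculiarly complete if and only if $S$ is complete
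and $S^*$ is not. This does not happen for Cauchy conditions or in class (I). In
class (III), the conditions imply $y_k(p)=0$ exactly when $y_j(p)$, $j\ne k$,
does not occur in them. So $S$ and $S^*$ are obstructed simultaneously, and
Theorem~\ref{th:span}(i) excludes this class too.

In class (II), $y(0)=a\,\ell y(1)$, the operator $S^*$ is obstructed if and only
if $\ell_j=0$ and $Q_{kj}$ vanishes near $1$ for some $j\ne k$. Up to $i_1$ this
is (a) and (b). The operator $S$ is obstructed if and only if (c) fails. This
proves the criterion. The description of the orthogonal complement is
Theorem~\ref{th:span}(ii) for $S^*$.

It remains to construct $T$. The conditions of $S$ are $y(0)=M_0y(1)$ with
$M_0=a\be_1^{\top}$. Let $T$ correspond to $M=M_0+t\xi\eta$, where $\xi$ is a
column, $\eta$ is a row and $t\in\bC\setminus\{0\}$. With $\Phi=\Phi(1,\cdot)$
and $\Delta_S=\det(I-M_0\Phi)$, we have
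\[
 \Delta_T=\Delta_S-t\Theta,\qquad \Theta=\eta\,\Phi\adj(I-M_0\Phi)\,\xi.
\]
Since $M_0$ is singular, $\adj(I-M_0\Phi)$ never vanishes. Avoiding countably
many proper algebraic subsets of $\bC^4$, choose $\xi,\eta$ so that $\Theta\ne0$
at every zero of $\Delta_S$ and
$\xi_1\xi_2\eta_1\eta_2\cdot\eta(\adj M_0)\xi\ne0$. Then
$m_{11}m_{22}\det M\ne0$ for all but finitely many $t$.

The zeros of $\Delta_T$ are the $t$-points of the meromorphic function
$\Delta_S/\Theta$. This function is nonconstant, because $\Delta_S\not\equiv0$
has a zero. It has at most countably many critical values. So we can choose $t$
for which Proposition~\ref{prop:riesz} applies.

Finally, $(S-\l)^{-1}f=(T-\l)^{-1}f$ whenever $\eta\,[(S-\l)^{-1}f](1)=0$. Since
$S\ne T$, the resolvent difference has rank one.
\end{proof}

\section{Completeness property for Dirac type systems}\label{sec:dirac}

\begin{proof}[Proof of Theorem~\ref{th:dirac}]
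By \eqref{eq:gron}, $\Phi$ and $\Delta$ are bounded for real $\l$, so
$\Delta\in\cB$. Condition (c) says that $h_\Delta(\pm i)=H(\pm i)$, and
$h_\Delta(\pm i)\le H(\pm i)$ always holds by Lemma~\ref{lem:det}. Since
$H(i)+H(-i)=\sum_j|b_j|$, (A4) shows that (c) is equivalent to (d). If (c)
holds, then every non-real point is maximal, and Proposition~\ref{prop:rays}
gives (a) and (b).

By Lemma~\ref{lem:adj}, (c) holds for $L$ if and only if it holds for $L^*$. It
therefore remains to show that $\cN(L)\ne\{0\}$ when (c) fails. Replacing $L$ by
$-L$ if necessary, we assume $h_\Delta(-i)<H(-i)$.

\textbf{(i) A solution that grows faster than $\Delta$.} Put
$N(x,\l)=\Phi(x,\l)\adj(C+D\Phi(1,\l))$, so that $CN(0)+DN(1)=\Delta I$. Take
$\Pi_\pm$ and $\delta$ for $z=-i$. Then
\[
 \det\bigl(\Pi_-N(0)+\Pi_+N(1)\bigr)=\delta\,\Delta^{n-1}.
\]
By Lemma~\ref{lem:det}, the indicator of the right side at $-i$ is
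$H(-i)+(n-1)h_\Delta(-i)$, which exceeds $nh_\Delta(-i)$. Hence there are a
column $y$ of $N$, an endpoint $p$ and a number $\tau$ such that
\begin{equation}\label{eq:tau}
 h_\Delta(-i)<\tau<h_{y(p)}(-i).
\end{equation}

\textbf{(ii) Passage to the time domain.} Choose $\chi\in C_0^\infty(\bR)$ with
$\max\supp\chi=0$, and let $\wh\chi(\l)=\int\chi(t)e^{i\l t}dt$. By (A4) and
(A5), multiplication by $\wh\chi$ does not change indicators at $-i$. The
function $\wh\chi(\l)y(x,\l)$ has exponential type and decays rapidly on $\bR$,
uniformly in $x$. By the Paley--Wiener theorem,
\[
 \wh\chi(\l)y(x,\l)=\int_\bR v(x,t)e^{i\l t}\,dt,
\]
where $v$ and $\partial_tv$ are continuous and compactly supported on
$[0,1]\times\bR$. The equation for $y$ becomes
\[
 v(x,t)=v(0,t)+\int_0^x\bigl(-B\,\partial_tv+Pv\bigr)(\xi,t)\,d\xi.
\]
By \eqref{eq:tau} and (A5), $Cv(0,t)+Dv(1,t)=0$ for $t\ge\tau$, while
$v(p,\cdot)\not\equiv0$ on $(\tau,\infty)$.

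\textbf{(iii) Truncation.} Put
\[
 u(x,\l)=\int_\tau^\infty v(x,t)e^{i\l(t-\tau)}\,dt.
\]
Then $u\not\equiv0$ and $u$ satisfies \eqref{eq:bc}. Integration by parts in $t$
gives $u'=(i\l B+P)u+Bv(\cdot,\tau)$. So $u$ is an entire solution with
right-hand side $f=-iv(\cdot,\tau)$, and $f\in\cN(L)$ by Lemma~\ref{lem:N}. If
$f=0$, then $u(\cdot,\l)=0$ whenever $\Delta(\l)\ne0$, and hence $u\equiv0$.
Therefore $f\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If all ratios $b_j/b_k$ are real, multiply $L$ by a constant to make $B$ real
and apply Theorem~\ref{th:dirac}. If $b_1/b_2\notin\bR$, take $Q=0$. Impose
conditions (a) of Theorem~\ref{th:pec} with $a_1=a_2=1$ on $y_1,y_2$, and
periodic conditions on the other components.
\end{proof}

\begin{corollary}\label{cor:dirac2}
Let $n=2$, $b_1<0<b_2$, let $Q\in L^1$ be off-diagonal, and let
$\det C\cdot\det D=0$. Then $L$ is complete if and only if \eqref{eq:bc} are not
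Cauchy conditions and neither $L$ nor $L^*$ is obstructed.

In particular, under the conditions $y_1(0)=h_1y_2(0)$, $y_1(1)=h_2y_2(0)$ with
$h_1h_2\ne0$, each of $L$ and $L^*$ is complete if and only if $Q_{12}$ does not
vanish near $1$.
\end{corollary}

\begin{proof}
Apart from Cauchy conditions, we are in class (II) or (III), up to $i_2$. Since
$H(\pm i)=\beta(\pm i)>0$, condition (c) of Theorem~\ref{th:dirac} is equivalent
to $h_F\equiv\beta$. By Proposition~\ref{prop:sep}(ii), this means that the
problem \eqref{eq:sep} is not obstructed. In class (III) its obstructions are
those of $L$, and also those of $L^*$. In class (II) its obstructions at $0$ are
those of $L$, and its obstructions at $1$ are those of $L^*$.
\end{proof}

\section{Sturm--Liouville operators with degenerate boundary conditions}
\label{sec:SL}

Let $\l=k^2$. In this section types and indicators refer to the variable $k$.
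Let $c,s$ be the solutions of $-y''+qy=\l y$ with $c(0)=s'(0)=1$ and
$c'(0)=s(0)=0$. Put $\psi=s(1)c-c(1)s$, so that $\psi(1)=0$ and $\psi'(1)=-1$.
For large $|k|$ we have the standard estimates
\begin{equation}\label{eq:SLest}
\begin{gathered}
 |s(x)|\le K|k|^{-1}e^{x|\Im k|},\qquad
 |\psi(x)|\le K|k|^{-1}e^{(1-x)|\Im k|},\\
 |s(1)|\ge K^{-1}|k|^{-1}e^{|\Im k|},
\end{gathered}
\end{equation}
the last one on each fixed non-real ray. The characteristic determinant of
$L_\alpha(q)$ is
\[
 \Delta=1-\alpha^2+\alpha\omega,\qquad \omega=s'(1)-c(1).
\]
The function $\omega$ is even in $k$ and is $O(e^{|\Im k|})$.

\begin{lemma}\label{lem:BM}
If $h_\omega(i)<1$, then $q(x)-q(1-x)$ vanishes near $0$.
\end{lemma}

\begin{proof}
Mark with a tilde the solutions for $\wt q(x)=q(1-x)$. Then
$\psi(x)=\wt s(1-x)$ and $\wt\psi(x)=s(1-x)$. Hence $\wt s(1)=s(1)$ and
$\wt c(1)=s'(1)$. It follows that $W=c\wt s-\wt cs$ satisfies
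\[
 s(1)\,W=\psi\wt s-\wt\psi s-\omega\,s\wt s.
\]
Choose $\eps>0$ with $\omega=O(e^{(1-2\eps)r})$ for $k=ir$, $r\to+\infty$, and
fix $x\le\eps$. By \eqref{eq:SLest}, $W(x)\to0$ along this ray. Also $W(x)$ is
even in $k$, has exponential type and is bounded for real $k$. So $W(x)\equiv0$
by (A1) and (A3).

Now fix $\l$. For small $x>0$ we have $c/s=\wt c/\wt s$. Differentiation gives
$s^2=\wt s^{\,2}$. Hence $s=\wt s$ near $0$, and so $q=\wt q$ a.e.\ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SL}]
Suppose that $q(x)=q(1-x)$ a.e.\ on $[0,\eps]$. For a root function $y$, the
function $y(x)-\alpha y(1-x)$ has zero Cauchy data at $0$ by \eqref{eq:deg}. By
induction along a Jordan chain it vanishes on $[0,\eps]$. So $L_\alpha(q)$ is
not complete.

Suppose now that $q(x)-q(1-x)$ does not vanish near $0$. By Lemma~\ref{lem:BM},
$\Delta\in\cB$ and $h_\Delta(k)=|\Im k|$. Let $f$ be orthogonal to the root
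functions of $L_\alpha(q)^*$. As in Lemma~\ref{lem:N},
$u=(L_\alpha(q)-k^2)^{-1}f$ is entire in $k$ for each $x$. Solving the Dirichlet
problem with the data $u(0)=\alpha u(1)$ and $u(1)$, we get
\begin{equation}\label{eq:SLu}
 s(1)u(x)=\psi(x)\int_0^xsf\,dt+s(x)\int_x^1\psi f\,dt
 +u(1)\bigl(\alpha\psi(x)+s(x)\bigr).
\end{equation}
The second condition in \eqref{eq:deg} then gives
\[
 \Delta\cdot u(1)=\int_0^1(\alpha s-\psi)f\,dt=O(e^{|\Im k|}).
\]
By (A2) and (A4), $u(1)$ has zero type. For $0<x<1$, \eqref{eq:SLu} and
\eqref{eq:SLest} now show that $u(x)$ has exponential type and tends to zero
along every non-real ray. So $u\equiv0$ by (A1) and (A3), and $f=0$. Thus
$L_\alpha(q)^*$ is complete. Since
$L_\alpha(q)^*=L_{-1/\ol\alpha}(\ol q)$ and $\ol q$ satisfies the same
hypothesis, $L_\alpha(q)$ is complete as well.

For the last assertion, recall that two-point conditions are Cauchy conditions,
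or have the form \eqref{eq:deg}, or are nondegenerate (see \cite{Mal08}). Each
of these three classes is closed under taking adjoints. Cauchy problems have no
eigenvalues, and nondegenerate problems are complete
\cite[Theorem~1.3.1]{Mar}. For \eqref{eq:deg}, the criterion just proved is the
same for an operator and its adjoint.
\end{proof}

\section{Appendix. Entire functions of exponential type}

The following facts are classical, see \cite{Lev1,Lev2}. In (A1)--(A4) all
functions are entire of exponential type. The indicator of a vector function is
the maximum of the indicators of its components, and $h_0=-\infty$.

\begin{itemize}
\item[(A1)] If $w\not\equiv0$, then $h_w$ is finite, positively homogeneous and
convex on $\bC$. One has $h_{vw}\le h_v+h_w$. One also has
$h_{v+w}\le\max(h_v,h_w)$, with equality wherever $h_v\ne h_w$. If $h_w\le0$ on
a spanning set, then $w$ has zero type.
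\item[(A2)] If a quotient $v/w$ is entire, it has exponential type. A function
without zeros has the form $e^{\gamma_0+\gamma_1\l}$.
\item[(A3)] A function of zero type that is bounded on a line is constant.
\item[(A4)] Let $F\not\equiv0$, and let $e^{\gamma\l}F(\l)$ be bounded on a line
through $0$. Then $h_F(z)=-\Re(\gamma z)$ on this line, $h_F$ is linear on each
of the two half-planes that it bounds, and $|F|\le Ke^{h_F}$ on $\bC$. In
particular, if $h_F$ is linear on $\bC$, then $F$ has no zeros. The function $F$
has completely regular growth, and therefore $h_{Fw}=h_F+h_w$ for every $w$. If
$F$ is bounded on $\bR$, it has $\pi^{-1}(h_F(i)+h_F(-i))\,r+o(r)$ zeros in
$|\l|\le r$.
\item[(A5)] Let $v\in L^1(\bR)$ be nonzero and compactly supported, and let
$\wh v(\l)=\int v(t)e^{i\l t}dt$. Then $h_{\wh v}(-i)=\max\supp v$ and
$h_{\wh v}(i)=-\min\supp v$.
\end{itemize}

\end{document}
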